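\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sh}{sh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Growth and Squeezing of Lagrangian Cobordisms]
{Sharp Obstructions to the Growth and Squeezing of Lagrangian Cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabloff and Traynor showed that an $\infty$-shaped slice with a negative
crossing cannot grow along an unknotted planar Lagrangian in $\rr^{2n}$.
We determine what happens along an arbitrary connected Lagrangian
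cobordism, in every dimension. If the lower slice has lobe area $A$ and
all positive periods of the cobordism are at least $A$, then the cobordism
is exact and the slice shrinks. For every minimal period less than $A$,
the slice can grow to any size. We also prove the optimal lower bound on
the area of the planar projection of an exact cobordism, and we determine,
within a factor of $3$, how far a non-exact cap can be squeezed.
\end{abstract}

\maketitle

% ********************
\section{Introduction}

Immersed Lagrangian cobordisms are flexible, and surgery makes them
embedded at the cost of adding handles. Embedded cobordisms with simple
topology, on the other hand, obey strict area constraints. In this paper,
we locate the precise point at which rigidity gives way to flexibility for
cobordisms between $\infty$-shaped slices.

% **********
\subsection{Questions and Results}

Let $n\geq 2$. Write the points of $\rr^{2n}=\cc^{n-1}\times\cc$ as
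$(z',z_n)=(x'+iy',x_n+iy_n)$, and set $\omega=\sum dx_j\wedge dy_j$ and
$\lambda=\sum y_j\,dx_j$. Let $\pr$ be the projection to the $z_n$-plane.
A \textbf{Lagrangian cobordism from $K$ up to $K'$}, where
$K,K'\subset\cc^{n-1}\times\rr$, is a compact embedded Lagrangian
$L\subset\{a\leq y_n\leq b\}$ that meets the two bounding hyperplanes
transversally and exactly in its boundary, which is
$(K\times\{a\})\cup(K'\times\{b\})$. We do not assume that $L$ is
orientable. If $K'$ is empty, then $L$ is a \textbf{cap} of $K$.

Our slices are the spheres
$$8_\pm(r)=\{(x',y',x_n) : |x'|^2+x_n^2=r^2,\ y'=\pm 2x_nx'\},\qquad r>0,$$
with the convention that $8_\pm(0)=\emptyset$. For $n=2$, these project to
$\infty$-shaped curves whose lobes have area
$$A(r)=\tfrac43 r^3 .$$
There is a standard cobordism from $8_-(r)$ up to $8_-(R)$ whenever $R<r$.
Eliashberg asked whether there is also one in which the slice grows.

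Using generating families, Sabloff and Traynor \cite[Theorem 1.3]{ST}
ruled out $R\geq r$ for cobordisms that extend to an unknotted planar
Lagrangian. In $\rr^4$, they removed this hypothesis
\cite[Theorem 1.1]{ST}; their argument uses that a connected orientable
cobordism between these curves is an annulus. Datta \cite{Datta} reproved
the four-dimensional result with holomorphic disks and extended it to
orientable, relatively exact cobordisms between many other knots. She also
observed that an exact cobordism from a slice to itself closes up to a
Lagrangian in $\cc\times T^*S^1$ that is forbidden by a theorem of Gromov.
That observation adapts to all dimensions, but it does not apply to
non-exact cobordisms.

To treat all cobordisms, consider the \textbf{period group}
$P(L)=\{\int_\gamma\lambda:\gamma\in H_1(L)\}$ and the
\textbf{minimal period}
$$\rho(L)=\inf\bigl(P(L)\cap(0,\infty)\bigr)\in[0,\infty].$$
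Thus $\rho(L)=\infty$ precisely when $L$ is exact. Our main theorem answers
Eliashberg's question for every dimension and every minimal period.

\begin{thm}\label{thm:main}
Let $a<b$, $r>0$, $R\geq0$, and $\rho\in[0,\infty]$. There is a connected
Lagrangian cobordism $L\subset\{a\leq y_n\leq b\}\subset\rr^{2n}$ from
$8_-(r)$ up to $8_-(R)$ with $\rho(L)=\rho$ if and only if
\begin{enumerate}
\item $\rho<A(r)$, or
\item $\rho=\infty$ and $R<r$.
\end{enumerate}
If $n\geq3$, then $L$ may be chosen to be orientable.
\end{thm}

The threshold depends only on the lower slice. At or above it, the slice
must shrink and the cobordism is automatically exact. Below it, there is no
restriction on $R$ at all. In particular, the extendability hypothesis in
\cite[Theorem 1.3]{ST} can be weakened to $\rho(L)\geq A(r)$ for connected
$L$, but it cannot be dropped, even for orientable cobordisms. Likewise,
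orientability is essential in \cite[Theorem 1.1]{ST}.

The other choices of signs can be settled as well.

\begin{cor}\label{cor:signs}
Let $r,R>0$. A connected Lagrangian cobordism with minimal period $\rho$
exists
\begin{enumerate}
\item from $8_+(r)$ up to $8_+(R)$ if and only if either $\rho<A(R)$, or
$\rho=\infty$ and $r<R$;
\item from $8_+(r)$ up to $8_-(R)$ if and only if $\rho<\infty$;
\item from $8_-(r)$ up to $8_+(R)$ if and only if
$\rho<\min\{A(r),A(R)\}$.
\end{enumerate}
\end{cor}

We turn to squeezing. Sabloff and Traynor proved that if a disk in $\rr^4$
caps $8_-(r)$ and projects into an $\ell\times w$ rectangle, then
$\ell w\geq A(r)$ \cite[Theorem 1.2]{ST}. Their version in higher
dimensions again assumes extendability. The next theorem removes that
assumption, allows two ends, and replaces the rectangle by the projection
itself.

\begin{thm}\label{thm:exact}
Every exact Lagrangian cobordism $L\subset\rr^{2n}$ from $8_-(r)$ up to
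$8_-(R)$, with $r>0$ and $R\geq0$, satisfies
$$\area(\pr(L))\geq A(r)-A(R).$$
Equality holds for the standard cobordism.
\end{thm}

The \textbf{shadow} $\sh(L)$ of Cornea and Shelukhin \cite{CS} is the area
of the union of $\pr(L)$ with the bounded components of its complement.
Lower bounds on shadows of cobordisms whose ends are embedded Lagrangians
appear in \cite{CS,BCS,AIL}. Here, the ends project to immersed
Lagrangians, and Theorem~\ref{thm:exact} does not count the holes in
$\pr(L)$. Without exactness, the minimal period controls how far a cap can
be squeezed:

\begin{thm}\label{thm:rational}
Let $r>0$.
\begin{enumerate}
\item Every cap $L\subset\rr^{2n}$ of $8_-(r)$ satisfies
$\sh(L)\geq\min\{A(r),\rho(L)\}$.
\item Let $\rho\in(0,\infty]$. If $\ell>2r$ and
$\ell w>\min\{A(r),3\rho\}$, then $8_-(r)$ has a cap $L$ with
$\rho(L)\geq\rho$ and $\pr(L)\subset[-\ell/2,\ell/2]\times[a,a+w]$.
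\end{enumerate}
\end{thm}

Hicks and Mak \cite{HM} showed that the shadow of a non-exact cobordism
can be traded for topology. Part (2) makes such a trade while controlling
all of the periods. The two bounds agree when $\rho\geq A(r)$. We do not
know the optimal constant, between $1$ and $3$, for smaller $\rho$.

% **********
\subsection{The Holomorphic Disk Framework}

The obstructions above come from a single family of holomorphic disks. Let
$C\subset\cc$ be a smooth Jordan curve. We say that a connected, properly
embedded Lagrangian $M\subset\cc^n$ without boundary is
\textbf{modeled on $C$} if it coincides with $\rr^{n-1}\times C$ both
outside a compact set and in $\cc^{n-1}\times V$, where $V$ is an open disk
centered at a point $q_*\in C$. Fix a point $q_0\in V$ inside $C$. The
\textbf{winding number} of a loop in $M$ is that of its image under $\pr$
about $q_0$. A \textbf{relative ball} of radius $t$ for $M$ is a symplectic
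embedding $e$ of the closed ball $B^{2n}(t)$ into $\cc^n$ with
$e^{-1}(M)=B^{2n}(t)\cap\rr^n$.

\begin{thm}\label{thm:disks}
Let $M$ be modeled on a curve $C$ that encloses area $\alpha$. Suppose that
no loop in $M$ of winding number zero has its period in $(0,\alpha)$. Then
$M$ has the following properties:
\begin{description}
\item[Topology] The group $\pi_1(M)$ is generated by the circle
$\{x'\}\times C$, where $|x'|$ is large.
\item[Width] A relative ball of radius $t$ that is disjoint from
$\cc^{n-1}\times\overline V$ satisfies $\pi t^2\leq2\alpha$.
\end{description}
\end{thm}

The method behind this theorem is well established. The Width property is
a relative form of Gromov's non-squeezing argument \cite{Gromov}, in the
spirit of Barraud and Cornea \cite{BaC}; see \cite{STwidth} for widths of
exact cobordisms between Legendrians. The Topology property is proved by
the Eliashberg--Floer--McDuff degree argument \cite{McDuff}, which Kim and
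Kwon \cite{KK} adapted to Lagrangian fillings of the standard Legendrian
sphere. The use of disk counts to obstruct cobordisms goes back to Chekanov
\cite{Chekanov}. What is new here is the pair of reductions to
Theorem~\ref{thm:disks}, neither of which loses any area, together with the
constructions on the flexible side.

Section~\ref{sec:background} collects the basic constructions, and
Section~\ref{sec:disks} proves Theorem~\ref{thm:disks}. We prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:signs} in
Section~\ref{sec:existence}, and Theorems~\ref{thm:exact} and
\ref{thm:rational} in Section~\ref{sec:squeezing}.

% ********************
\section{Background on Lagrangian Constructions}
\label{sec:background}

Two facts will be used without comment. Symplectomorphisms of $\rr^{2n}$
preserve periods. If two Lagrangians are glued along a connected slice,
then the period group of the union is the sum of their period groups, by
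the Mayer--Vietoris sequence.

% **********
\subsection{The Standard Cap}

Let $F(x)=-x_n|x'|^2-\frac13x_n^3$. The graph of $dF$ is
$$\Gamma=\{y'=-2x_nx',\ y_n=-|x|^2\},$$
and its slice at height $-r^2$ is $8_-(r)$. The \textbf{standard cap} is
the ball $D_r=\Gamma\cap\{y_n\geq-r^2\}$; we put $D_0=\emptyset$. Its
projection $\{-r^2\leq y_n\leq-x_n^2\}$ has area $A(r)$. For $R<r$, the
\textbf{standard cobordism} is the closure of $D_r\setminus D_R$. It is
exact, and its projection has area $A(r)-A(R)$.

The symplectomorphism $\psi(x,y)=(x,y-\nabla F(x))$ takes $\Gamma$ to
$\rr^n$ and satisfies
\begin{equation}\label{eqn:shear}
\psi\bigl(\{y_n\geq-r^2\}\bigr)=\{y_n\geq|x|^2-r^2\}.
\end{equation}

\begin{lem}\label{lem:ball}
If $\pi t^2<2A(R)$, then $\Gamma$ has a relative ball of radius $t$ in
$\{y_n>-R^2\}$.
\end{lem}

\begin{proof}
Choose $s<R$ with $\pi t^2<2A(s)$. Choose a smooth even function $k$ on
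$[-t,t]$ with $k(v)>\sqrt{t^2-v^2}$ and $\int k<A(s)$. The equations
$(s^2-g^2)g'=k$ and $g(0)=0$ define an embedding $g:[-t,t]\to(-s,s)$. For
$\kappa>0$ with $\kappa^2t^2\leq R^2-s^2$, set
$$e(z)=\bigl(\kappa x'+iy'/\kappa,\ g(x_n)+iy_n/g'(x_n)\bigr).$$
This is a relative ball for $\rr^n$. Since $|y_n|/g'<s^2-g^2$ on
$B^{2n}(t)$, its image lies in $\{y_n>|x|^2-R^2\}$. By \eqref{eqn:shear},
$\psi^{-1}\circ e$ is the desired ball.
\end{proof}

\begin{lem}\label{lem:plane}
Let $s>0$ and $c\in\rr^{n-1}$. The Lagrangian plane
$$\Pi=\{x'=c,\ y_n=-|c|^2-s^2\}$$
meets $\Gamma$ transversally in two points. A loop that runs from one point
to the other in $\Gamma$ and returns in $\Pi$ has period $\pm A(s)$.
\end{lem}

\begin{proof}
On $\Gamma$, the equations of $\Pi$ become $x'=c$ and $x_n^2=s^2$. These
have two solutions, both regular. As $\Gamma$ and $\Pi$ are exact, we may
compute the period using paths along which $x'=c$. The result is
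$\pm\int_{-s}^s(s^2-x_n^2)\,dx_n$.
\end{proof}

A Lagrangian $M$ has a \textbf{plateau} of radius $T$ if it coincides with
$p+\rr^n$ in the ball of radius $T$ about a point $p$ at which $y_n|_M$ is
maximal. Suitable products of large Jordan curves have plateaus of any
given radius. The next lemma is a form of \cite[Example 2.1]{ST}.

\begin{lem}\label{lem:raise}
For each $R>0$, there is a $T$ with the following property. A Lagrangian
with a plateau of radius $T$ can be deformed within the plateau's ball,
without changing its periods, so that its part above some regular height is
a translate of $D_R$.
\end{lem}

\begin{proof}
Let $k=(R+1)^2$. Choose a compactly supported function $h$ on $\rr^n$ that
equals $k-|x|^2$ for $|x|\leq R+1$, is at most $1$ elsewhere, and satisfies
$\int_0^{\pm\infty}h(x',v)\,dv=0$ for all $x'$. Then
$G=\int_0^{x_n}h(x',v)\,dv$ has compact support, and $G=F+kx_n$ for
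$|x|\leq R+1$. The graph of $dG$ meets $\{y_n\geq k-R^2\}$ in a translate
of $D_R$. Take $T$ so that this graph agrees with $\rr^n$ outside the ball
of radius $T-1$, and replace the plateau by a translate of the graph.
\end{proof}

% **********
\subsection{Gluing}

We need a one-sided version of the gluing lemma of \cite{ELST}.

\begin{lem}\label{lem:glue}
Let $L$ be a Lagrangian cobordism whose lower end $K$ is at height $a$. Let
$L'$ be a Lagrangian that crosses $\{y_n=a\}$ transversally in $K$. Then
$L$ can be deformed in an arbitrarily small neighborhood of $K$, preserving
$K$, the function $y_n$, and all periods, so that it agrees with $L'$ in
$\{a\leq y_n\leq a+\delta\}$ for some $\delta>0$.
\end{lem}

\begin{proof}
Transversality implies that $\partial_{x_n}$ is not tangent to $L$ along
$K$. Hence $K\to\cc^{n-1}$ is a Lagrangian immersion. Extend it to a
symplectic immersion of a neighborhood of the zero section of $T^*K$, and
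take the product with the $z_n$-plane. Since $K$ is embedded in $\cc^n$,
this identifies a neighborhood of $K$ with an open subset of
$T^*(K\times\rr)$, where the base coordinate on $\rr$ is $t=y_n-a$.

For small $t\geq0$, both Lagrangians are graphs of closed $1$-forms, and
these forms agree at all points with $t=0$. We may therefore write them as
$\theta+dg$ for $L$ and $\theta$ for $L'$, with $g=O(t^2)$. Replace $g$ by
$\chi(t/\delta)g$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.
This changes the form by an exact form of size $O(\delta)$ that is
supported in $\{t\leq2\delta\}$.
\end{proof}

The same proof works on either side of any real hyperplane. It changes
nothing near points of $K$ where $L$ and $L'$ already coincide, so it also
applies when $K$ has boundary and they coincide near $\partial K$. Given a
cobordism $L$ with upper end $8_-(R)$, we write $L\cup D_R$ for the result
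of gluing a vertical translate of $D_R$ to its top.

\begin{lem}\label{lem:normalize}
A cobordism from a translate of $K$ up to a translate of $K'$ is carried by
a symplectomorphism of $\rr^{2n}$ to a cobordism from $K$ up to $K'$
between any prescribed heights $a<b$.
\end{lem}

\begin{proof}
If $H$ is a linear function of $(z',y_n)$, then the Hamiltonian flow of
$\chi(y_n)H$ preserves $y_n$. It is a translation where $\chi\equiv1$ and
the identity where $\chi\equiv0$. Such flows center the two ends
separately. To adjust the heights, use
$(x_n,y_n)\mapsto(x_n/g'(y_n),g(y_n))$, where $g$ is a diffeomorphism of
$\rr$ with $g'=1$ at the heights of the ends.
\end{proof}

% **********
\subsection{Surgery and Spinning}
\label{ssec:surgery}

We recall Lagrangian surgery \cite{Polterovich}. Near a transverse double
point, choose Darboux coordinates in which the sheets are $\rr^n$ and
$i\rr^n$. Let $\sigma\subset\cc\setminus\{0\}$ be the boundary of the first
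quadrant with its corner rounded off, where the rounding removes a small
area $\epsilon$. Surgery replaces the two sheets by the handle
$$\{\sigma(t)\theta : t\in\rr,\ \theta\in S^{n-1}\subset\rr^n\},$$
or by the handle defined in the same way from $\bar\sigma$. We need three
properties.

\begin{enumerate}
\item[(S1)] The integral of $\lambda$ along a path that crosses the handle
from $\rr^n$ to $i\rr^n$ differs from the integral along the corresponding
broken path through the double point. The difference is $-\epsilon$ for
$\sigma$ and $+\epsilon$ for $\bar\sigma$.
\item[(S2)] This difference can be canceled. Before the surgery, replace
$\rr^n$ by the graph of $\pm\epsilon\,d\chi$, where $\chi$ is a fixed bump
function equal to $1$ near $0$ and $\epsilon$ is small. We call the
resulting surgery \textbf{neutral}.
\item[(S3)] For odd $n$, the two handles match the orientations of the
sheets in opposite ways. Indeed, they are exchanged by complex conjugation,
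which fixes $\rr^n$ and reverses the orientation of $i\rr^n$.
\end{enumerate}

Finally, let $M\subset\cc^m\cap\{x_1>0\}$ be Lagrangian and let $n\geq m$.
The \textbf{spin} of $M$ is
$$\{(z_1\theta,z_2,\dots,z_m): z\in M,\ \theta\in S^{n-m}\}\subset\cc^n .$$
It is an embedded copy of $M\times S^{n-m}$. Since $\theta\cdot d\theta=0$,
the form $\lambda$ restricts on it to the pullback of $\lambda|_M$. The
spin is therefore Lagrangian and has the same period group as $M$. The
closure of the spin of $D_r\cap\{x_1>0\}$ is the standard cap in $\cc^n$.

% ********************
\section{Holomorphic Disks}
\label{sec:disks}

In this section, $M$ satisfies the hypotheses of Theorem~\ref{thm:disks}.
We use the standard Fredholm theory and Gromov compactness for disks with
boundary on an embedded Lagrangian; see \cite{MS,Frauenfelder}.

% **********
\subsection{The Moduli Space}

Choose an $\omega$-compatible almost complex structure $J_0$ that equals
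$i$ outside a compact set and on $\cc^{n-1}\times V$. If a relative ball
$e$ as in the Width property is given, require also that $J_0=e_*i$ on its
image. Take $S$ so large that, on $\{|z'|>S-1\}$, we have $J_0=i$ and
$M=\rr^{n-1}\times C$.

Let $V'\subset V$ be a small open disk whose closure lies inside $C$ and
misses $q_0$, and set $\mathcal U=\{|z'|<S\}\times V'$. We consider smooth
families $J=(J_\zeta)$ of compatible structures, parametrized by the points
$\zeta$ of the closed unit disk $\dd$, that equal $J_0$ outside
$\mathcal U$.

Fix $x_0'$ with $|x_0'|>S$, and let $\beta\in H_1(M)$ be the class of the
counterclockwise circle $\{x'_0\}\times C$. Let $\MM$ be the space of maps
$u=(u',u_n):(\dd,\partial\dd)\to(\cc^n,M)$ such that
$$du+J_\zeta(u)\circ du\circ i=0,\qquad [u|_{\partial\dd}]=\beta,\qquad
u_n(0)=q_0,\qquad u_n(1)=q_*.$$
Every $u\in\MM$ has area $\alpha$ and Maslov index $2$. Moreover,
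$u_n|_{\partial\dd}$ winds once about $q_0$ and about each point of $V'$.

Let $\phi$ be the Riemann map of the inside of $C$ with $\phi(0)=q_0$ and
$\phi(1)=q_*$. We call the maps $(x',\phi)$ with $|x'|\geq S$
\textbf{standard disks}.

\begin{lem}\label{lem:confine}
If $u\in\MM$ meets $\{|z'|>S\}$ or misses $\mathcal U$, then $u$ is
standard. The non-standard disks in $\MM$ lie in a fixed compact subset of
$\cc^n$.
\end{lem}

\begin{proof}
Suppose that $\max|u'|>S$. Near a point where the maximum is attained, $u'$
is holomorphic and is real along $\partial\dd$. By Schwarz reflection and
the maximum principle, $u'$ is constant near that point. The set of maximum
points is thus open and closed, so $u'$ is constant. Then $u_n$ is
holomorphic with boundary of degree one on $C$, and hence $u_n=\phi$.

Suppose that $u$ misses $\mathcal U$. Then $u$ is $J_0$-holomorphic. The
image of $u_n$ contains $V'$, so $\max|u'|\geq S>S-1$, and the same
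argument applies.

Finally, $\pr(M)$ is bounded, and $J=i$ where $|z_n|$ is large. The maximum
principle therefore bounds $|u_n|$.
\end{proof}

\begin{lem}
For generic $J$, the space $\MM$ is a manifold of dimension $n-1$.
\end{lem}

\begin{proof}
The index without the point conditions is $n+2$. The conditions at $0$ and
$1$ have codimensions $2$ and $1$, respectively.

At a standard disk, the linearized operator splits into $n-1$
Riemann--Hilbert problems of Maslov index $0$ and one of Maslov index $2$.
These are all surjective. The kernel of the last consists of the
infinitesimal automorphisms of $\dd$, so the point conditions are
transverse.

Any other disk meets $\mathcal U$, so there is an open subset of
$u^{-1}(\mathcal U)$ on which $du\neq0$. Because $J$ depends on $\zeta$,
its variations produce arbitrary perturbations of the equation supported in
this subset. By unique continuation for the cokernel, the universal moduli
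space, with its point conditions, is cut out transversally. The Sard--Smale
theorem completes the proof.
\end{proof}

Fix such a $J$, and define $\ev:\MM\times\partial\dd\to M$ by
$\ev(u,\zeta)=u(\zeta)$. This is a map between $n$-manifolds. The
hypothesis on periods is used only in the next lemma.

\begin{lem}\label{lem:proper}
The map $\ev$ is proper. The point $p=(x_0',q_*)$ is a regular value with
exactly one preimage.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:confine}, only standard disks pass near $p$. This proves
the second statement.

For the first statement, it suffices by the same lemma to exclude bubbling
for a sequence in $\MM$ whose images lie in a compact set. There are no
sphere bubbles, as $\omega$ is exact. A Gromov limit therefore consists of
a principal disk $u_\infty$, which sends $0$ into $\{z_n=q_0\}$, together
with disk bubbles.

Every $J_\zeta$ equals $i$ near the hyperplane $\{z_n=q_0\}$, and this
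hyperplane is disjoint from $M$. By positivity of intersections, the
boundary of each component has non-negative winding number, and that of
$u_\infty$ has positive winding number. These numbers add up to $1$, so
every bubble has winding number zero. The disk $u_\infty$ is non-constant
and the areas add up to $\alpha$. A non-constant bubble would thus have
area in $(0,\alpha)$, contrary to the hypothesis.
\end{proof}

% **********
\subsection{Width and Topology}

Recall that a proper map to a connected manifold of the same dimension has
a mod $2$ degree, and that it is surjective if this degree is nonzero.

\begin{proof}[Proof of Width]
By Lemma~\ref{lem:proper}, $\ev$ is surjective. Hence the boundary of some
$u\in\MM$ passes through $e(0)$. The disk $u$ leaves the ball, since it
meets $\{z_n=q_0\}$. Its part inside the ball pulls back to a proper
holomorphic curve with boundary on $\rr^n$. Reflection across $\rr^n$ gives
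a proper holomorphic curve through the center of $B^{2n}(t)$ of area at
most $2\alpha$. By Lelong's inequality, such a curve has area at least
$\pi t^2$.
\end{proof}

\begin{proof}[Proof of Topology]
Let $\MM_0$ be the component of $\MM$ that contains $(x_0',\phi)$. Let
$\widetilde M\to M$ be the connected covering that corresponds to the image
of $\pi_1(\MM_0\times\partial\dd)$ under $\ev$. The lift of $\ev$ to
$\widetilde M$ is proper, and it has a regular value with one preimage, so
it is surjective. Since $p$ has only one preimage under $\ev$, the covering
has only one sheet.

Thus $\pi_1(M)$ is generated by the images of $\pi_1(\MM_0\times\{1\})$ and
$\pi_1(\partial\dd)$. The first image is trivial, because $\ev$ sends
$\MM_0\times\{1\}$ into the contractible set
$\rr^{n-1}\times\{q_*\}\subset M$. The second is generated by
$\{x_0'\}\times C$.
\end{proof}

% ********************
\section{Existence of Cobordisms}
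\label{sec:existence}

% **********
\subsection{Obstructions to Growth}

The idea is to flatten the bottom of the cobordism with the shear $\psi$.
We can then close it up around a curve whose area is less than $A(r)$.

\begin{prop}\label{prop:rigid}
Let $L$ be a connected cobordism from $8_-(r)$ up to $8_-(R)$, with $r>0$
and $R\geq0$. If $\rho(L)\geq A(r)$, then $R<r$ and $L\cup D_R$ is simply
connected. In particular, $L$ is exact.
\end{prop}

\begin{proof}
Translate $L$ so that $a=-r^2$. By Lemma~\ref{lem:glue}, we may assume that
$L\cup D_R$ agrees with $\Gamma$ from height $-r^2$ to slightly above
height $-s^2$, for some $s<r$. Let $X$ be the part of $L\cup D_R$ in
$\{y_n\geq-s^2\}$. It is diffeomorphic to $L\cup D_R$, and $P(X)=P(L)$. By
\eqref{eqn:shear}, the projection of $\psi(X)$ lies in the convex set
$$\Omega=\{y_n\geq x_n^2-s^2\}\subset\cc .$$
The part of $\Omega$ below the real axis has area $A(s)<A(r)$.

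Choose a smooth Jordan curve $C$ in the closed lower half-plane that runs
along the real axis near $[-s,s]$, meets $\Omega$ only in $[-s,s]$, and
encloses area $\alpha\in(A(s),A(r))$. Define
$$M=\Bigl((\rr^{n-1}\times C)\setminus\{x\in\rr^n:|x|<s\}\Bigr)\cup\psi(X).$$
Over a neighborhood of $\Omega$, this set is the image under $\psi$ of the
embedded Lagrangian $(\Gamma\setminus D_s)\cup X$. Over the complement of
$\Omega$, it is $\rr^{n-1}\times C$. Hence $M$ is an embedded Lagrangian
modeled on $C$, where we take $\overline V$ disjoint from $\Omega$.

The group $H_1(M)$ is generated by the loops in $\psi(X)$ and one circle
$\{x'\}\times C$. The former have winding number zero, since $\Omega$ is
convex and misses $q_0$. The latter has winding number one. Every loop of
winding number zero therefore has its period in $P(L)$, and $P(L)$ misses
$(0,\alpha)$. Thus Theorem~\ref{thm:disks} applies.

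Suppose that $\pi t^2<2A(R)$. Lemma~\ref{lem:ball} gives a relative ball of
radius $t$ for $X$ in $\{y_n>b\}$. Its image under $\psi$ lies over
$\Omega$ and is a relative ball for $M$. By Width, $\pi t^2\leq2\alpha$. It
follows that $A(R)\leq\alpha<A(r)$, so $R<r$.

Next, collapse the complement of the interior of $\psi(X)$ to a point. This
gives a map $M\to X/\partial X$. It is surjective on fundamental groups
because $\partial X$ is connected, and it kills the generator of $\pi_1(M)$
provided by Topology. So $X/\partial X$, which is $X$ with a ball attached,
is simply connected. Then $X$ is simply connected, by van Kampen's theorem
if $n\geq3$ and by the classification of surfaces if $n=2$.
\end{proof}

% **********
\subsection{Construction of Growing Cobordisms}

For the converse, we pass a very large torus through the standard cap and
place the upper slice on top of the torus.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
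Proposition~\ref{prop:rigid} shows that one of the two conditions must
hold, and the standard cobordism realizes (2). It remains to realize (1).
Suppose first that $0<\rho<A(r)$. Define $s<r$ by $A(s)=\rho$, and choose
$c=(c_1,0,\dots,0)$ with $c_1>0$ and $c_1^2+s^2<r^2$. The plane $\Pi$ of
Lemma~\ref{lem:plane} then meets $\Gamma$ at two interior points of $D_r$.
Let $T$ be as in Lemma~\ref{lem:raise}, with $T=1$ if $R=0$.

Choose smooth Jordan curves $\gamma_1,\dots,\gamma_n$ in the coordinate
planes as follows:
\begin{enumerate}
\item[(a)] Near the projection of $D_r$ to the $z_j$-plane, $\gamma_j$
coincides with the line $\{x_j=c_j\}$ if $j<n$, and with the line
$\{y_n=-c_1^2-s^2\}$ if $j=n$.
\item[(b)] We have $\gamma_1\subset\{x_1>0\}$ and
$\gamma_n\subset\{y_n>-r^2\}$.
\item[(c)] Each $\gamma_j$ meets some disk of radius $T$ exactly in its
horizontal diameter. For $j=1$, the center of this disk is a real number
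greater than $T$. For $j=n$, the center is a highest point of $\gamma_n$
and has height greater than $T$.
\item[(d)] Each $\gamma_j$ encloses an area in $\rho\zz$.
\end{enumerate}
Curves that satisfy (a)--(c) exist with any sufficiently large areas, so
(d) can be arranged.

The torus $\Lambda=\gamma_1\times\dots\times\gamma_n$ meets $D_r$ exactly
in the two points of $\Pi\cap\Gamma$. Perform a neutral surgery at each of
them. The result is a connected cap $M$ of $8_-(r)$. Its first homology is
generated by loops in $\Lambda$, loops in $D_r$, and one loop through both
handles. By Lemma~\ref{lem:plane}, the last loop can be chosen with period
$\rho$. Hence $P(M)=\rho\zz$.

By (c), $M$ has a plateau of radius $T$ whose ball lies in $\{y_n>0\}$. If
$R>0$, apply Lemma~\ref{lem:raise} and remove the interior of the resulting
copy of $D_R$. Lemma~\ref{lem:normalize} now gives the desired cobordism.

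To obtain $\rho=0$, carry out the construction with any $s\in(0,r)$, but
let $\gamma_1$ enclose an irrational multiple of $A(s)$.

Finally, we arrange orientability. For $n=3$, property (S3) lets us choose
the second handle so that $M$ is orientable. For $n\geq4$, start with this
orientable $M\subset\cc^3$. The set $M_+=M\cap\{x_1>0\}$ is connected and
has the same period group as $M$, and $M$ agrees with $D_r$ near
$\{x_1=0\}$. The closure $M'\subset\cc^n$ of the spin of $M_+$ is thus a
smooth connected cap of $8_-(r)$. It is the union of $M_+\times S^{n-3}$
and a submanifold of codimension $n-2\geq2$. So $M'$ is orientable and
$P(M')=P(M)$. By (c), the plateau of $M$ has $z_1$ real and positive, so it
spins to a plateau of $M'$ of radius $T$. We now finish as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:signs}]
The symplectomorphism $\iota(z',z_n)=(z',-z_n)$ reverses heights and
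exchanges $8_+$ with $8_-$. Thus (1) follows from Theorem~\ref{thm:main}.

For (2), an exact cobordism could be closed up with standard caps at both
ends. This would give a closed exact Lagrangian in $\cc^n$, and there is
none \cite{Gromov}. Conversely, given $\rho<\infty$, choose a product torus
$\Lambda$ with minimal period $\rho$ such that $\Lambda$ and
$\iota(\Lambda)$ have large plateaus, far apart from each other. Apply
Lemma~\ref{lem:raise} at the top and at the bottom, remove the two caps,
and apply Lemma~\ref{lem:normalize}.

For (3), suppose that $\rho(L)\geq A(r)$. Choose a finite $\rho'\geq A(r)$
with $P(L)\subset\rho'\zz$. By (2), there is a cobordism from $8_+(R)$ up
to $8_-(r)$ with minimal period $\rho'$. Gluing it to the top of $L$
contradicts Theorem~\ref{thm:main}. So $\rho(L)<A(r)$, and applying $\iota$
gives $\rho(L)<A(R)$.

Conversely, place a vertical translate of $\iota(D_R)$ far above $D_r$, and
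choose $s$ and $c$ as in the previous proof with
$c_1^2+s^2<\min\{r^2,R^2\}$. Take a product torus that satisfies (d), lies
strictly between the two boundary heights, and crosses each of the two
balls as in (a). Neutral surgery at the four intersection points gives a
connected cobordism with period group $\rho\zz$. The case $\rho=0$ is
handled as before.
\end{proof}

% ********************
\section{Squeezing of Cobordisms}
\label{sec:squeezing}

% **********
\subsection{Non-Squeezing Phenomena}

If a cap has a small shadow, we can surround it by a thin Lagrangian
cylinder. Attaching the cylinder to the cap by surgery then violates the
Topology property.

We use the following consequence of the Riemann mapping theorem, applied to
the unbounded component of $\cc\setminus\pr(L)$. For a connected cap $L$,
the shadow is the infimum of the areas of smooth open Jordan domains that
contain $\pr(L)$.

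\begin{prop}\label{prop:shadow}
Let $0<\rho<A(r)$, and let $L$ be a connected cap of $8_-(r)$ with
$P(L)\subset\rho\zz$. Then $\sh(L)\geq\rho$.
\end{prop}

\begin{proof}
Suppose that $\sh(L)<\rho$, and translate $L$ so that $a=-r^2$. By
Lemma~\ref{lem:glue}, we may assume that $L$ agrees with $D_r$ near its
boundary and still has shadow less than $\rho$.

Apply Lemma~\ref{lem:raise} to a product torus with periods in $\rho\zz$.
After a translation, we obtain a torus that agrees with $\Gamma$ in
$\{y_n\geq-(r+1)^2\}$. Replacing $D_r$ by $L$ gives a closed connected
Lagrangian $\Lambda$ with $P(\Lambda)\subset\rho\zz$.

Choose a smooth Jordan curve $C\subset\{y_n\geq-r^2\}$ that runs along the
line $\{y_n=-r^2\}$ near the segment $\pr(\partial L)$ and strictly
encloses the rest of $\pr(L)$. Since $\sh(L)<\rho$, we may arrange that $C$
encloses area exactly $\rho$. Choose $s$ and $c$ with $A(s)=\rho$ and
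$|c|^2+s^2=r^2$, and let $N=\{x'=c\}\subset\cc^{n-1}$.

The cylinder $N\times C$ meets $\Lambda$ only at height $-r^2$, in the two
points of Lemma~\ref{lem:plane}. Let $M$ be the result of neutral surgery
at both points. These points are joined by a path in
$\partial L\subset\Gamma$, so there is a loop through both handles with
period $A(s)=\rho$. Hence $P(M)\subset\rho\zz$.

After an affine unitary change of coordinates on $\cc^{n-1}$ that takes $N$
to $\rr^{n-1}$, the Lagrangian $M$ is modeled on $C$, and
Theorem~\ref{thm:disks} applies with $\alpha=\rho$. So $\pi_1(M)$ is
generated by a circle that is disjoint from the handles. But the loop
through both handles has mod $2$ intersection number $1$ with the belt
sphere of each handle. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}(1)]
Discarding closed components does not increase $\sh(L)$ or decrease
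$\rho(L)$, so we may assume that $L$ is connected. There is nothing to
prove if $\rho(L)=0$. If $0<\rho(L)<A(r)$, then $P(L)=\rho(L)\zz$, and
Proposition~\ref{prop:shadow} gives the result. If $\rho(L)\geq A(r)$, then
$L$ is exact by Proposition~\ref{prop:rigid}. In that case,
Proposition~\ref{prop:shadow} applies for every $\rho<A(r)$.
\end{proof}

To pass from the shadow to the projection, we shrink the holes.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
First let $L$ be a connected exact cap. By Proposition~\ref{prop:rigid}, it
is simply connected. Let $E=\pr(L)$, and let $O\subset\{y_n>a\}$ be the
union of the bounded components of $\cc\setminus E$.

Given $\epsilon>0$, choose a smooth function $k>0$ on $\cc$ with
$\int_Ok<\epsilon$, such that $k-1$ has integral zero and has compact
support in $\{y_n>a\}\setminus E$. Moser's theorem gives a diffeomorphism
$\varphi$, compactly supported in $\{y_n>a\}$, with
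$\varphi^*(dx_n\wedge dy_n)=k\,dx_n\wedge dy_n$. The map
$\mathrm{id}\times\varphi$ is symplectic near $L$, so the image $L'$ of $L$
is again a cap of $8_-(r)$. It is simply connected, and hence exact. By
Theorem~\ref{thm:rational}(1),
$$A(r)\leq\sh(L')=\area\bigl(\varphi(E\cup O)\bigr)<\area(E)+\epsilon .$$
Thus $\area(E)\geq A(r)$.

For a general exact cobordism $L$, apply this to the component of
$L\cup D_R$ that has boundary. The gluing changes $L$ only over an
arbitrarily small neighborhood of a segment, so
$A(r)\leq\area(\pr(L))+A(R)$. The case of equality was computed in
Section~\ref{sec:background}.
\end{proof}

% **********
\subsection{Squeezing Non-Exact Caps}

It remains to prove Theorem~\ref{thm:rational}(2). Put $a=-r^2$ and
$U=[-\ell/2,\ell/2]\times[a,a+w]$. We will build a surface in the half
$\{\xi\geq0\}$ of $\cc^2$, with coordinates $(\xi+i\eta,\ x+iy)$, and then
spin it. The surface is described by a movie of its slices, as in
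\cite{Lin,Datta}, except that here $\xi$ plays the role of time.

For $0\leq\xi<r$, the slice of $D_r$ at time $\xi$ lies over the arc
$$P_\xi=\{y=-\xi^2-x^2,\ y\geq a\},$$
with $\eta=-2\xi x$. If $c$ is an embedded arc in $\{y\geq a\}$ with its
ends on $\{y=a\}$, write $|c|$ for the area that it encloses together with
this line. The function
$$\Phi(\xi)=|P_\xi|=A\bigl(\sqrt{r^2-\xi^2}\bigr)$$
increases from $0$ to $A(r)$ as $\xi$ decreases from $r$ to $0$.

A \textbf{movie} is a smooth family of embedded arcs $c_\xi\subset U$, with
$\xi$ in a subinterval of $[0,r)$, such that:
\begin{enumerate}
\item $c_\xi$ coincides with $P_\xi$ near its ends and otherwise lies in
the interior of $U$;
\item $|c_\xi|-\Phi(\xi)$ is a constant, which we call the \textbf{offset}.
\end{enumerate}
Parametrize $c_\xi$ by $\tau$, starting from its left end. The surface
$(\xi+i\eta(\xi,\tau),c_\xi(\tau))$ is embedded, and it is Lagrangian
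precisely when
\begin{equation}\label{eqn:lift}
\partial_\tau\eta=\partial_\tau x\,\partial_\xi y
-\partial_\xi x\,\partial_\tau y .
\end{equation}
Solve this equation with $\eta=-2\xi x$ at the left end. The integral of
the right side over $c_\xi$ is $\frac{d}{d\xi}|c_\xi|=\Phi'(\xi)$, just as
it is for $P_\xi$. So $\eta=-2\xi x$ holds near both ends. Every movie thus
has a Lagrangian \textbf{lift} that agrees with $D_r$ near $\{y=a\}$.

\begin{lem}\label{lem:interpolate}
Two germs of movies with the same offset, at the two ends of a compact
interval in $[0,r)$, extend to a movie on the whole interval.
\end{lem}

\begin{proof}
Arcs in a disk with the same ends are isotopic, so the germs extend to a
family $c_\xi$ that satisfies (1). The area required by (2) is monotone in
$\xi$, so it stays in $(0,\ell w)$. Choose a smooth family of area forms on
$U$, each of total area $\ell w$, for which $c_\xi$ encloses the required
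area. We may take these forms to be standard near $\partial U$, and
standard everywhere when $\xi$ is near the ends of the interval. Now apply
Moser's theorem with parameters.
\end{proof}

A single movie runs out of room once $|c_\xi|$ reaches $\ell w$. The next
lemma lowers the offset by $2\rho$. Its proof cuts surgery handles in half,
as in Biran and Cornea's trace of surgery \cite{BiC}.

\begin{lem}\label{lem:pump}
Suppose that $\delta>0$ and $3\rho+\delta<\ell w$. Let $0<\xi_1<\xi_0<r$
satisfy $\Phi(\xi_1)-\Phi(\xi_0)=\rho$. Then there is a compact embedded
Lagrangian surface in $\{\xi_1\leq\xi\leq\xi_0\}\times U$ such that:
\begin{enumerate}
\item its periods lie in $\rho\zz$;
\item it agrees with $D_r$ near $\{y=a\}$, and the rest of its boundary
lies at the times $\xi_0$ and $\xi_1$;
\item near time $\xi_j$, it is the lift of a movie whose arc at time
$\xi_j$ encloses area $(2-j)\rho+\delta$, for $j=0,1$.
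\end{enumerate}
\end{lem}

\begin{proof}
Choose a closed disk $\Delta$ of area $3\rho$ in the interior of $U$, with
smooth boundary $\gamma$. For $j=0,1$, choose a germ of a movie $c_\xi$ at
$\xi_j$ that is independent of $\xi$ near $\Delta$. We require that
$c_{\xi_j}$ meet $\gamma$ transversally in exactly two points, and that it
enclose area $(j+1)\rho$ inside $\Delta$ and area $\delta$ outside
$\Delta$. The two germs have the same offset, so
Lemma~\ref{lem:interpolate} joins them. Let $Q$ be the lift of the
resulting movie. By \eqref{eqn:lift}, for $\xi$ near $\xi_j$ and over a
neighborhood of $\Delta$, the surface $Q$ is the product of a graph
$\{\eta=h_j(\xi)\}$ with $c_{\xi_j}$.

Choose a function $k(\xi)$ whose graph crosses that of $h_j$ transversally
at $\xi_j$. For $\xi_1<\xi<\xi_0$, require that $k(\xi)$ exceed all values
of $\eta$ on the part of $Q$ at time $\xi$ that lies over $\gamma$. For
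$\xi_1\leq\xi\leq\xi_0$, the cylinder $Z=\{\eta=k(\xi)\}\times\gamma$ then
meets $Q$ in exactly four points. There are two at each time $\xi_j$, and
all are transverse.

\emph{The surgeries.} Near each double point at time $\xi_j$, choose
area-preserving coordinates on the two factors of $\cc^2$ so that $Q$
becomes $\rr\times\rr$ and $Z$ becomes $i\rr\times i\rr$. Use the same
coordinate on the first factor at both points. The line $\{\xi=\xi_j\}$ is
transverse to both axes of the first factor, so near the origin it passes
through two opposite open quadrants. Let $\sigma_j$ be whichever of
$\sigma$ and $\bar\sigma$ avoids these quadrants. Perform surgery with
$\sigma_j$ at both points, without the correction (S2), and keep only the
part of the surface with $\xi_1\leq\xi\leq\xi_0$.

The handle is parametrized by
$(\sigma_j(t)\cos\theta,\sigma_j(t)\sin\theta)$. It meets $\{\xi=\xi_j\}$
transversally, exactly where $\cos\theta=0$. Hence the slice at time
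$\xi_j$ lies over the curve $\hat c_j$ obtained from $c_{\xi_j}\cup\gamma$
by rounding both crossings, and $\eta=h_j(\xi_j)$ on the part of this slice
near $\Delta$.

At both crossings, $\hat c_j$ turns to the same side in passing from
$c_{\xi_j}$ onto $\gamma$. It is therefore a single embedded S-shaped arc:
it follows one half of $\gamma$, returns along $c_{\xi_j}\cap\Delta$, and
then follows the other half of $\gamma$. Inside $\Delta$, it encloses the
part that $c_{\xi_j}$ does not enclose. The rounding adds area $2\epsilon$
at one crossing and removes area $2\epsilon$ at the other. Thus
$$|\hat c_j|=\delta+3\rho-(j+1)\rho=(2-j)\rho+\delta .$$

\emph{The periods.} The form $\lambda$ has a primitive $f_Q$ on the disk
$Q$. It has an $\rr/\rho\zz$-valued primitive $f_Z$ on $Z$, since $\Delta$
has area $3\rho$. The arc $c_{\xi_j}$ cuts $\Delta$ into pieces with areas
in $\rho\zz$. So $f_Q-f_Z$ takes the same value $d_j\in\rr/\rho\zz$ at both
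double points at time $\xi_j$.

We can give $d_0$ any value by adding a constant to $f_Z$. We can then give
$d_1$ any value by increasing $k$ in the middle of the interval, which
creates no new intersections. Choose these values to cancel the shifts
$\pm\epsilon$ in (S1). The two primitives then extend across all four half
handles to a single $\rr/\rho\zz$-valued primitive. This proves (1).

\emph{The ends.} Rounding $c_\xi\cup\gamma$ in the same way for all $\xi$
near $\xi_j$ gives a germ of a movie. By \eqref{eqn:lift}, its lift has the
same slice at time $\xi_j$ as our surface, and the two coincide away from
$\cc\times\Delta$ and the handles. Applying Lemma~\ref{lem:glue} along
$\{\xi=\xi_j\}$ achieves (3) and preserves (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}(2)]
If $A(r)<\ell w$, put $m=0$, and read $2m\rho$ below as $0$. Otherwise,
$3\rho<\ell w\leq A(r)$. In that case, choose $\delta>0$ with
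$3\rho+\delta<\ell w$, and let $m$ be the largest integer with
$(2m+1)\rho+\delta<A(r)$. In both cases,
$$0<A(r)-2m\rho<\ell w .$$

For $\xi$ close to $r$, the arcs $P_\xi$ lie in $U$ and form a movie of
offset $0$. There we use $D_r$ itself. For $j=1,\dots,m$, use the surface
of Lemma~\ref{lem:pump} on the interval where
$$2j\rho+\delta\leq\Phi(\xi)\leq(2j+1)\rho+\delta .$$
As $\xi$ decreases across this interval, the offset changes from
$-2(j-1)\rho$ to $-2j\rho$. Near $\xi=0$, choose a germ of a movie with
offset $-2m\rho$ that is a smooth function of $\xi^2$. This is possible
because $P_\xi$ and $\Phi$ are smooth functions of $\xi^2$ and
$0<A(r)-2m\rho<\ell w$.

Consecutive pieces have matching offsets, so Lemma~\ref{lem:interpolate}
joins them into one embedded Lagrangian surface in $\{\xi\geq0\}\times U$.
The pieces meet along arcs, so the periods of this surface lie in
$\rho\zz$. If $m=0$, the surface is a disk and has no nonzero periods.

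Let $L\subset\cc^n$ be the closure of the spin of the part with $\xi>0$.
Near $\xi=0$, we have $c_\xi(\tau)=\tilde c(\xi^2,\tau)$, and
\eqref{eqn:lift} gives $\eta=\xi\,\tilde\eta(\xi^2,\tau)$, with $\tilde c$
and $\tilde\eta$ smooth. Near $x'=0$, the set $L$ is therefore the image of
the smooth embedding
$$(x',\tau)\mapsto\bigl(x'+i\,\tilde\eta(|x'|^2,\tau)\,x',\
\tilde c(|x'|^2,\tau)\bigr).$$
So $L$ is an embedded Lagrangian in $\cc^{n-1}\times U$ that agrees with
$D_r$ near its boundary. It is thus a cap of $8_-(r)$. The primitive of
$\lambda$ on the surface, which is real-valued if $m=0$ and
$\rr/\rho\zz$-valued otherwise, pulls back to a primitive on $L$. Hence
$\rho(L)\geq\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIL} T.~Asano, Y.~Ike, and W.~Li, \emph{Lagrangian cobordism and
shadow distance in Tamarkin category}, arXiv:2312.14429.

\bibitem{BaC} J.-F.~Barraud and O.~Cornea, \emph{Lagrangian intersections
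and the Serre spectral sequence}, Ann. of Math. (2) \textbf{166} (2007),
657--722.

\bibitem{BiC} P.~Biran and O.~Cornea, \emph{Lagrangian cobordism. I},
J. Amer. Math. Soc. \textbf{26} (2013), 295--340.

\bibitem{BCS} P.~Biran, O.~Cornea, and E.~Shelukhin, \emph{Lagrangian
shadows and triangulated categories}, arXiv:1806.06630.

\bibitem{Chekanov} Yu.~Chekanov, \emph{Lagrangian embeddings and Lagrangian
cobordism}, Topics in singularity theory, Amer. Math. Soc. Transl. Ser. 2,
vol. 180, 1997, 13--23.

\bibitem{CS} O.~Cornea and E.~Shelukhin, \emph{Lagrangian cobordism and
metric invariants}, arXiv:1511.08550.

\bibitem{Datta} I.~Datta, \emph{Lagrangian cobordisms between enriched knot
diagrams}, arXiv:2112.10015.

\bibitem{ELST} P.~Eiseman, J.~Lima, J.~Sabloff, and L.~Traynor, \emph{A
partial ordering on slices of planar Lagrangians}, arXiv:0808.1281.

\bibitem{Frauenfelder} U.~Frauenfelder, \emph{Gromov convergence of
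pseudoholomorphic disks}, J. Fixed Point Theory Appl. \textbf{3} (2008),
215--271.

\bibitem{Gromov} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{HM} J.~Hicks and C.~Y.~Mak, \emph{Some cute applications of
Lagrangian cobordisms towards examples in quantitative symplectic
geometry}, arXiv:2208.14498.

\bibitem{KK} J.~Kim and M.~Kwon, \emph{On the topology of Lagrangian
fillings of the standard Legendrian sphere}, arXiv:2112.11984.

\bibitem{Lin} F.~Lin, \emph{Exact Lagrangian caps of Legendrian knots},
J. Symplectic Geom. \textbf{14} (2016), 269--295.

\bibitem{McDuff} D.~McDuff, \emph{Symplectic manifolds with contact type
boundaries}, Invent. Math. \textbf{103} (1991), 651--671.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and
symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{Polterovich} L.~Polterovich, \emph{The surgery of Lagrange
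submanifolds}, Geom. Funct. Anal. \textbf{1} (1991), 198--210.

\bibitem{ST} J.~Sabloff and L.~Traynor, \emph{Obstructions to the existence
and squeezing of Lagrangian cobordisms}, arXiv:0808.1274.

\bibitem{STwidth} J.~Sabloff and L.~Traynor, \emph{The relative Gromov
width of Lagrangian cobordisms between Legendrians}, arXiv:1708.03356.

\end{thebibliography}

\end{document}
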